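\documentclass[reqno]{amsproc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\begin{center}
{\Large\bf An elementary description of the characters\\[2pt]
of the infinite symmetric inverse semigroup}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{quote}\small
\textsc{Abstract.}
We give a short proof of the theorem of Vershik and Nikitin that
expresses the indecomposable characters of the infinite symmetric inverse
semigroup through those of the infinite symmetric group and one
additional parameter. This parameter arises as an eigenvalue of the
operator that deletes a fixed point. The proof uses only the multiplication
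of partial bijections and the Cauchy--Schwarz inequality.
\end{quote}

\section*{Introduction}

In this paper, we derive the list of indecomposable characters of the
infinite symmetric inverse semigroup directly from the list for the infinite
symmetric group, without using any representations.

Let $[n]=\{1,\dots,n\}$, and let $R_n$ be the set of bijections between
subsets of $\mathbb{N}$ that fix every $i>n$. Here ``$\si$ fixes $i$''
means that $\si(i)$ is defined and equals $i$. Under composition, taken
from right to left, $R_n$ is the \textit{symmetric inverse semigroup},
and its invertible elements form the symmetric group $S_n$. Put
$R_\infty=\bigcup_n R_n$ and $S_\infty=\bigcup_n S_n$.

The indecomposable characters of $S_\infty$ were classified by Thoma
\cite{Thoma}. The main theorem of Vershik and Nikitin
\cite[Corollary~2.11 and Theorem~2.12]{VN} can be put as follows.
\textit{Take an indecomposable character $\psi$ of $S_\infty$ and a number
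$\de\in[0,1]$. Delete the points of $\mathbb{N}$ independently, each with
probability $\de$. If $\si\in R_\infty$ permutes the remaining points,
evaluate $\psi$ at this permutation, and otherwise take zero. The mean
value, as a function of $\si$, is an indecomposable character of
$R_\infty$, and there are no others.}

Two approaches to this theorem are known, and both take the characters of
$S_\infty$ as given. The proof in \cite{VN} starts from Munn's
irreducible characters of $R_n$ \cite{Munn} and their branching rule
\cite{Halverson}. It finds the central measures on the branching graph by
the ergodic method of Vershik and Kerov \cite{VK}, and then passes to the
limit in Munn's formula. The step concerning central measures was extended
to all direct products of branching graphs by Safonkin
\cite[Proposition~A.4]{Safonkin}, with full details in the paper of Nikitin
and Safonkin \cite{NS}. The second approach, which is the closest to ours,
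is due to Nessonov \cite{Nessonov}. He works in the factor representation,
proves that an indecomposable character is multiplicative, and locates the
new parameter in the spectrum of Okounkov's limit operators
\cite{Okounkov}. He then obtains the existence of the characters by
constructing representations in infinite tensor products.

Our proof rests on one linear equation. Deleting a fixed point from the
domain of a partial bijection defines an operator $D$ on traces. We show
that the indecomposable characters are the extreme points of the sets
$\{\chi: D\chi=\de\chi\}$, and that for $\de<1$ such a set is an affine
copy of the set of \textit{all} characters of $S_\infty$. This gives the
formula, the indecomposability, and the completeness of the list together.
We need no branching graphs, limit theorems, operator algebras, or
multiplicativity theorem. Thoma's theorem enters only at the end, to
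replace $\psi$ by its parameters.

The ingredients have classical sources. The projections of Section~1.1 are
the M\"obius idempotents used by Solomon \cite{Solomon} and Steinberg
\cite{Steinberg}, and the sum in Section~1.2 is the one in Munn's formula.
The observation that an extreme function which dominates its shift is an
eigenfunction of the shift goes back to Choquet and Deny \cite{CD} and to
Doob, Snell, and Williamson \cite{DSW}. The equation it yields here is a
special case of Nessonov's multiplicativity. For the converse we use a
vanishing variance, as in the usual proofs of de Finetti's theorem and of
the Kerov--Vershik ring theorem. Our contribution is to show that this one
equation suffices for the whole classification.

Section~1 contains two lemmas on the finite semigroups. The proof is
completed in Sections~2.1--2.3. In Section~2.4 we read off the
combinatorial meaning of $\de$. The Appendix, which is not used elsewhere,
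applies the same argument to the slow graphs of \cite{VN}.

\section{Traces on the finite symmetric inverse semigroups}

Let $G$ be one of $R_n$, $R_\infty$, $S_n$, $S_\infty$. The algebra
$\CC[G]$ has the basis $G$ and the antilinear involution that sends $\si$
to the inverse partial bijection $\si^*$. Functions on $G$ are extended to
$\CC[G]$ by linearity. A \textit{trace} is a function $\tau$ such that
$\tau(ab)=\tau(ba)$ and $\tau(a^*a)\ge0$ for all $a,b\in\CC[G]$. A
\textit{character} is a trace with $\tau(1)=1$. It is
\textit{indecomposable} if it is an extreme point of the convex set of
characters.

Every trace satisfies the Cauchy--Schwarz inequality
$|\tau(ab)|^2\le\tau(aa^*)\,\tau(b^*b)$. In particular, a trace that
vanishes at $1$ is zero. Hence, if an indecomposable character is a sum of
two traces, both are multiples of it. Also, if a projection $p=p^*=p^2$
commutes with a $*$-subalgebra, then $a\mapsto\tau(ap)$ is a trace on this
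subalgebra, because $\tau(abp)=\tau(bpa)=\tau(bap)$ and
$a^*ap=(ap)^*(ap)$.

\subsection{Reduction of a trace to invariant subsets}
Call a set $K\subset[n]$ \textit{invariant} under $\si\in R_n$ if $\si$ is
defined on all of $K$ and $\si K=K$. Let $I_n(\si)$ be the family of these
sets; it contains the empty set. For $K\in I_n(\si)$, let $\si_K\in S_n$ be
the permutation that agrees with $\si$ on $K$ and fixes all other points.

Let $e_i$ be the identity map of $\mathbb{N}\setminus\{i\}$. The $e_i$ are
commuting projections. For a finite set $K$, put
$$
e_K=\prod_{i\in K}e_i,\qquad q_K=\prod_{i\in K}(1-e_i).
$$

\begin{lem}\label{lem:reduce}
For every trace $\tau$ on $R_n$ and every $\si\in R_n$,
$$
\tau(\si)=\sum_{K\in I_n(\si)}\tau(\si_K\,q_K\,e_{[n]\setminus K}).
$$
\end{lem}

\begin{proof}
The projections $P_K=q_Ke_{[n]\setminus K}$, $K\subset[n]$, add up to $1$,
so $\tau(\si)$ is the sum of the numbers $\tau(\si P_K)=\tau(P_K\si P_K)$.
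If $\si$ is undefined at $i$, then $\si(1-e_i)=0$. If $\si(i)=j$, then
$e_j\si=\si e_i$, whence $e_j\si(1-e_i)=0$. Therefore $P_K\si P_K=0$
unless $\si$ sends every point of $K$ into $K$, that is, unless $K$ is
invariant. For invariant $K$ we have
$\si e_{[n]\setminus K}=\si_Ke_{[n]\setminus K}$, and so
$\si P_K=\si_KP_K$.
\end{proof}

\subsection{Traces obtained from the symmetric group}

\begin{lem}\label{lem:induce}
Let $\psi$ be a character of $S_n$, and let $w_0,\dots,w_n\ge0$. Then
$\tau(\si)=\sum_{K\in I_n(\si)}w_{|K|}\,\psi(\si_K)$ is a trace on $R_n$.
\end{lem}

\begin{proof}
The map $K\mapsto\rho K$ is a bijection from $I_n(\si\rho)$ to
$I_n(\rho\si)$, with inverse $L\mapsto\si L$, and it preserves
cardinality. Any permutation in $S_n$ that agrees with $\rho$ on $K$
conjugates $(\si\rho)_K$ to $(\rho\si)_{\rho K}$. Thus
$\tau(\si\rho)=\tau(\rho\si)$.

For positivity, consider the contribution of one set $K$ to the matrix
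$(\tau(\si^*\rho))_{\si,\rho\in R_n}$. We have $K\in I_n(\si^*\rho)$
exactly when $\si$ and $\rho$ are both defined on $K$ and map it onto the
same set $L$. So, apart from zero rows and columns, the contribution is
block diagonal, with blocks indexed by $L$. Choose $g\in S_n$ with $gL=K$.
The entries of the block $L$ are
$w_{|K|}\,\psi\bigl(((g\si)_K)^{-1}(g\rho)_K\bigr)$, and they form a
positive semidefinite matrix because $\psi$ is a character.
\end{proof}

\section{The characters of the infinite symmetric inverse semigroup}

\subsection{Deletion of a fixed point}
For a trace $\tau$ on $R_\infty$, put
$$
(D\tau)(\si)=\tau(\si e_i),\qquad\text{where $i$ is any point fixed by $\si$.}
$$
The choice of $i$ does not matter: if $\si$ fixes $i$ and $j$, then the
transposition $(i\,j)$ conjugates $\si e_i$ to $\si e_j$. For
$\de\in[0,1]$, let $F_\de$ be the convex set of characters $\chi$ of
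$R_\infty$ such that $D\chi=\de\chi$. These sets are disjoint, since
$\de=\chi(e_1)$.

\begin{lem}\label{lem:face}
A character of $R_\infty$ is indecomposable if and only if it is an extreme
point of one of the sets $F_\de$.
\end{lem}

\begin{proof}
Let $\chi$ be a character. The projections $e_{n+1}$ and $1-e_{n+1}$
commute with $R_n$ for every $n$, so $D\chi$ and $\chi-D\chi$ are traces.
If $\chi$ is indecomposable, it follows that $D\chi=\de\chi$ with
$\de\in[0,1]$, and then $\chi$ is extreme in the smaller set $F_\de$ as
well.

For the converse, it suffices to show that if
$\chi=t\tau+(1-t)\tau'\in F_\de$, where $\tau,\tau'$ are characters and
$0<t<1$, then $\tau\in F_\de$. Take $\si\in R_n$ and put
$$
z=\frac1m\sum_{i=n+1}^{n+m}(e_i-\de).
$$
Since $\chi(e_i)=\de$ and $\chi(e_ie_j)=\de^2$ for $i\ne j$, we have
$t\,\tau(z^2)\le\chi(z^2)=\de(1-\de)/m$. Hence
$$
|(D\tau)(\si)-\de\tau(\si)|^2=|\tau(\si z)|^2
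\le\tau(\si\si^*)\,\tau(z^2)\le\frac{\tau(\si\si^*)}{tm}.
$$
As $m$ is arbitrary, $D\tau=\de\tau$.
\end{proof}

\subsection{Description of the sets $F_\de$}
For any character $\psi$ of $S_\infty$ and $\de\in[0,1]$, put (with
$0^0=1$)
\begin{equation}\label{eq:main}
\chi_{\psi,\de}(\si)=\sum_{K\in I_n(\si)}
\de^{\,n-|K|}(1-\de)^{|K|}\,\psi(\si_K),\qquad \si\in R_n.
\end{equation}

\begin{lem}\label{lem:affine}
For $\de<1$, the map $\psi\mapsto\chi_{\psi,\de}$ is an affine bijection
from the set of characters of $S_\infty$ onto $F_\de$. The set $F_1$
consists of the single character $\chi_{\psi,1}\equiv1$.
\end{lem}

\begin{proof}
1. \textit{The map takes values in $F_\de$.} If $\si\in R_n$ is regarded as
an element of $R_{n+1}$, the term of \eqref{eq:main} indexed by $K$ splits
into two terms, indexed by $K$ and $K\cup\{n+1\}$, with the additional
factors $\de$ and $1-\de$. So \eqref{eq:main} does not depend on $n$. It
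defines a trace by Lemma~\ref{lem:induce}, and $\chi_{\psi,\de}(1)=1$. For
$\si e_{n+1}$ only the first of the two terms is present, so
$D\chi_{\psi,\de}=\de\chi_{\psi,\de}$.

2. \textit{The map is onto.} Let $\chi\in F_\de$. If $a$ is a linear
combination of maps that fix $i$, then
\begin{equation}\label{eq:rules}
\chi(ae_i)=\de\,\chi(a),\qquad \chi(a(1-e_i))=(1-\de)\,\chi(a).
\end{equation}
The first rule turns Lemma~\ref{lem:reduce} into
\begin{equation}\label{eq:expand}
\chi(\si)=\sum_{K\in I_n(\si)}\de^{\,n-|K|}\,\chi(\si_Kq_K).
\end{equation}
If $\de<1$, define a function on $S_\infty$ by
$$
\psi(g)=(1-\de)^{-|K|}\,\chi(gq_K),
$$
where $K$ is any finite set containing the points moved by $g$. By the
second rule, enlarging $K$ does not change the value, so $\psi$ is well
defined. Taking $K=\varnothing$ gives $\psi(1)=1$. Taking $K=[n]$ shows
that $\psi$ is a trace on each $S_n$, since the projection $q_{[n]}$
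commutes with $S_n$. Thus $\psi$ is a character, and \eqref{eq:expand} says
that $\chi=\chi_{\psi,\de}$.

If $\de=1$, then for $K\ne\varnothing$ we have $\chi(q_K)=0$ by
\eqref{eq:rules}, and so $\chi(\si_Kq_K)=0$ by the Cauchy--Schwarz
inequality. Now \eqref{eq:expand} gives $\chi\equiv1$.

3. \textit{The map is one-to-one for $\de<1$.} Suppose that $g\in S_n$ moves
exactly $r$ points. The sets $K$ that contain all these points contribute
$(1-\de)^r\psi(g)$ in total to $\chi_{\psi,\de}(g)$. For every other
$K\in I_n(g)$, the permutation $g_K$ moves fewer than $r$ points. By
induction on $r$, the function $\chi_{\psi,\de}$ determines $\psi$.
\end{proof}

\subsection{The complete list of indecomposable characters}

\begin{thm}[Vershik--Nikitin]\label{thm:main}
The indecomposable characters of $R_\infty$ are exactly the functions
$\chi_{\psi,\de}$ given by \eqref{eq:main}, where $\psi$ is an
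indecomposable character of $S_\infty$ and $\de\in[0,1]$. Different pairs
$(\psi,\de)$ give different characters, except that all pairs with $\de=1$
give the constant character $1$.
\end{thm}

\begin{proof}
An affine bijection preserves extreme points, so the theorem follows from
Lemmas~\ref{lem:face} and~\ref{lem:affine}.
\end{proof}

To pass to numerical parameters, recall Thoma's theorem \cite{Thoma}. The
indecomposable characters $\psi_{\alpha,\beta}$ of $S_\infty$ are in
bijection with the pairs of sequences $\alpha_1\ge\alpha_2\ge\dots\ge0$,
$\beta_1\ge\beta_2\ge\dots\ge0$ such that
$\gamma=1-\sum_i(\alpha_i+\beta_i)\ge0$. Here
$\psi_{\alpha,\beta}(g)=\prod_c p_{|c|}$, where $c$ runs over the cycles of
$g$, $|c|$ is the length of $c$, $p_1=1$, and
$p_l=\sum_i\alpha_i^l+(-1)^{l-1}\sum_i\beta_i^l$ for $l\ge2$. For
$\psi=\psi_{\alpha,\beta}$ we write $\chi_{\alpha,\beta,\de}$ instead of
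$\chi_{\psi,\de}$. Grouping the terms of \eqref{eq:main} by $k=|K|$ gives
the formula of \cite[Theorem~2.12 and Corollary~2.13]{VN}.

\begin{cor}\label{cor:product}
Let $\si\in R_n$, and let $m$ be the number of points of $[n]$ that lie on
no cycle of $\si$, fixed points being counted as cycles. Then
$$
\chi_{\alpha,\beta,\de}(\si)
=\de^{\,m}\prod_c\bigl(\de^{|c|}+(1-\de)^{|c|}p_{|c|}\bigr),
$$
where $c$ runs over the cycles of $\si$ in $[n]$. In particular, the
restriction of $\chi_{\alpha,\beta,\de}$ to $S_\infty$ is
$\psi_{\alpha',\beta'}$, where $\beta'=(1-\de)\beta$ and $\alpha'$ is the
nonincreasing rearrangement of $\de,(1-\de)\alpha_1,(1-\de)\alpha_2,\dots$.
\end{cor}

\begin{proof}
The invariant sets are the unions of cycles, so expanding the product gives
\eqref{eq:main}. For a permutation we have $m=0$, and the factors are the
numbers $p_{|c|}$ computed from $\alpha',\beta'$.
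\end{proof}

This recovers \cite[Corollary~2.14]{VN}. It also gives the form of the
theorem in \cite{Nessonov}, where the new parameter is either zero or one
of the numbers $\alpha'_i$.

\subsection{The combinatorial meaning of the parameter}
Young diagrams are needed only to interpret the result. Let $\chi^\la$ be
the irreducible (unnormalized) character of $S_{|\la|}$ indexed by a
diagram $\la$ with $|\la|$ cells. By \cite{Munn}, the irreducible
characters of $R_n$ are
$$
\chi^{n,\la}(\si)=\sum_{K\in I_n(\si),\ |K|=|\la|}\chi^\la(\si|_K),
\qquad |\la|\le n.
$$
A path in their branching graph is a sequence of diagrams
$\la_0=\varnothing,\la_1,\dots$ in which each step either adds one cell or
changes nothing \cite{Halverson}. The \textit{central measure} of a
character $\chi$ is the measure on paths under which each initial segment
$(\la_0,\dots,\la_n)$ has probability equal to the coefficient of
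$\chi^{n,\la_n}$ in $\chi|_{R_n}$. In the same way, the expansions
$\psi|_{S_k}=\sum_{|\la|=k}h(\la)\chi^\la$ define the central measure of
$\psi$ on the paths of the Young graph.

\begin{cor}\label{cor:speed}
Let $(\mu_k)$ be a random path with the central measure of $\psi$. Let
$k_n$ be the number of successes in the first $n$ of a sequence of Bernoulli
trials with success probability $1-\de$, independent of this path. Then the
law of the path $\la_n=\mu_{k_n}$ is the central measure of
$\chi_{\psi,\de}$. In particular, $|\la_n|/n\to1-\de$ almost surely.
\end{cor}

\begin{proof}
By \eqref{eq:main}, the coefficient of $\chi^{n,\la}$ in
$\chi_{\psi,\de}|_{R_n}$ is $\de^{\,n-|\la|}(1-\de)^{|\la|}h(\la)$. An
initial segment ending with $\la_n=\la$ prescribes the outcomes of the
first $n$ trials and the diagrams $\mu_0,\dots,\mu_{|\la|}$, so it has
exactly this probability. The last claim is the strong law of large
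numbers.
\end{proof}

For $\psi=\psi_{\alpha,\beta}$, the lengths of the $i$th row and the $i$th
column of $\mu_k$, divided by $k$, tend almost surely to $\alpha_i$ and
$\beta_i$ \cite{VK}. Hence for $\de<1$ the diagrams $\la_n$ have the same
row and column frequencies.

\begin{rem}
Our statements differ from those of \cite{VN} in two details. First, the
parametrization is not one-to-one at $\de=1$; this degenerate case is also
treated separately in \cite{NS}. Second, in \cite{VN} the letter $\de$
denotes both the parameter in \eqref{eq:main} and the limit of $|\la_n|/n$.
By Corollary~\ref{cor:speed}, these two numbers add up to $1$. We have kept
the convention of the character formula.
\end{rem}

\section{Appendix. Central measures on slow graphs}

Let $\Gamma$ be a branching graph with root $\varnothing$, and let $|\la|$
be the level of a vertex $\la$. The \textit{slow graph} $\tilde\Gamma$ has
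the vertices $(n,\la)$, $|\la|\le n$. The vertex $(n,\la)$ is joined to
$(n+1,\la)$, and to $(n+1,\mu)$ for each edge $\la\nearrow\mu$ of $\Gamma$.
We identify a central measure with the function that assigns to a vertex
the probability of any one initial segment ending there. On $\tilde\Gamma$,
these functions are the nonnegative solutions of
\begin{equation}\label{eq:harm}
\varphi(n,\la)=\varphi(n+1,\la)+\sum_{\la\nearrow\mu}\varphi(n+1,\mu)
\end{equation}
with $\varphi(0,\varnothing)=1$. The ergodic central measures are the
extreme ones.

\begin{thm}[{cf.\ \cite[Theorem~2.8]{VN}}]
The ergodic central measures on $\tilde\Gamma$ are exactly the functions
$\varphi(n,\la)=\de^{\,n-|\la|}(1-\de)^{|\la|}h(\la)$, where $\de\in[0,1]$
and $h$ is an ergodic central measure on $\Gamma$.
\end{thm}

\begin{proof}
The function $(D\varphi)(n,\la)=\varphi(n+1,\la)$ satisfies
\eqref{eq:harm}, and $0\le D\varphi\le\varphi$. So an extreme $\varphi$
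satisfies $D\varphi=\de\varphi$ for some $\de\in[0,1]$. This equation means
that $\varphi(n,\la)=\de^{\,n-|\la|}f(\la)$, and \eqref{eq:harm} then reads
$(1-\de)f(\la)=\sum_{\la\nearrow\mu}f(\mu)$. For $\de=1$, it follows that
$f$ vanishes outside the root. For $\de<1$, the substitution
$f(\la)=(1-\de)^{|\la|}h(\la)$ gives an affine bijection between such
$\varphi$ and the central measures $h$ on $\Gamma$.

As in Lemma~\ref{lem:face}, it remains to show that if
$D\varphi=\de\varphi$ and $\tau$ is a central measure with
$t\tau\le\varphi$, $t>0$, then $D\tau=\de\tau$. Let $e_i$ now be the
indicator of the event that the $i$th step does not change the vertex of
$\Gamma$, and let $s$ be the indicator of an initial segment ending at
$(n,\la)$. Iterating \eqref{eq:harm} for $D\tau$ from level $n$ to level
$i-1$ gives $\mathbb{E}_\tau(se_i)=(D\tau)(n,\la)$ for every $i>n$. The
same identity for $\varphi$ shows that under $\varphi$ the $e_i$ are
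independent with mean $\de$. With $z$ as in Lemma~\ref{lem:face}, we obtain
$$
|(D\tau-\de\tau)(n,\la)|^2=|\mathbb{E}_\tau(sz)|^2
\le t^{-1}\,\mathbb{E}_\varphi(z^2)\le\frac1{tm}
$$
for every $m$, and so $D\tau=\de\tau$.
\end{proof}

\end{document}
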